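\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bd}{\operatorname{B}}
\newcommand{\Cp}{\operatorname{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ha}{\otimes^{\mathrm{h}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title{Effectivity of $C^*$-coalgebras and cogroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

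\begin{abstract}
A $C^*$-algebra $A$ acting by compact operators on a Hilbert $C^*$-module $F$ over $B$ determines an operator coalgebra over $B$, which Crisp used to describe the modules that descend from $B$ to $A$. We solve the converse problem. An operator coalgebra arises in this way if and only if its convolution algebras are $C^*$-algebras, and it then determines $A$ and $F$ up to Morita equivalence. The main step is a representation theorem, on Hilbert $C^*$-modules, for arbitrary operator coalgebras. We then prove a nonlinear version that needs no hypothesis at all: every groupoid object in the opposite of the category of unital $C^*$-algebras is a groupoid of unitary intertwiners of such a correspondence. In particular, every equivalence relation on a compact noncommutative space is effective.
\end{abstract}

\maketitle

\section{Introduction}

The theory of descent has two halves. In the first, one is given a covering $N\to M$ and describes objects on $M$ as objects on $N$ with an action of the groupoid $N\times_M N$. In the second, one is given only a groupoid over $N$, and asks whether it is \emph{effective}: that is, whether there is a base $M$ from which it comes. In commutative geometry the answer is often no. A groupoid with isotropy is never effective, which is the reason for introducing stacks, and even finite equivalence relations on affine schemes can fail to be effective (see Raicu's appendix to \cite{Kollar}). In this paper we show that in noncommutative topology the answer is always yes, provided that coverings are allowed to be $C^*$-correspondences.

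The first half of the $C^*$-algebraic theory is due to Crisp \cite{Crisp}. By a \emph{proper correspondence} over a $C^*$-algebra $B$ we shall mean a pair $(A,F)$, where $F$ is a Hilbert $C^*$-module over $B$ and $A\subseteq \Cp_B(F)$ is a $C^*$-subalgebra with $AF=F$. Crisp observed that the Haagerup tensor product
\[
C_F=F^\star\ha_A F
\]
is a coalgebra over $B$. He proved that its Hilbert $C^*$-comodules are equivalent to Hilbert $C^*$-modules over $A$ whenever $A\subseteq\Cp_B(F)$ admits a weak expectation \cite[Theorem 5.6]{Crisp}. There the pair $(A,F)$ is part of the data. Here we start from an abstract operator coalgebra $C$ over $B$ and construct the pair.

For each representation $H$ of $B$, the completely bounded bimodule maps $C\to\Bd(H)$ form a Banach algebra under convolution. We prove (Theorem \ref{thm:coalgebra}) that $C$ has the form $C_F$ if and only if these convolution algebras are $C^*$-algebras. The pair $(A,F)$ is then unique up to Morita equivalence, and the Hilbert comodules over $C$ are the Hilbert modules over $A$. No separability, nuclearity or expectation is assumed.

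There are two close precedents. In ring theory, El Kaoutit and G\'omez-Torrecillas \cite{EG1,EG2} describe the corings that have a generating set of small projective comodules as comatrix corings, the algebraic counterparts of $C_F$. The existence of enough comodules is a hypothesis there. We shall see (Theorem \ref{thm:representation}) that \emph{every} operator coalgebra over a $C^*$-algebra has a faithful corepresentation on a Hilbert $C^*$-module. In operator algebras, Chen, Hern\'andez Palomares, Jones and Penneys \cite{CHJP} proved that Longo's Q-systems \cite{Longo} over a unital $C^*$-algebra always split. That is a finite-index statement, in which the coalgebra is itself a Hilbert module and carries a compatible product. Our coalgebras have neither structure.

The second main result concerns groupoids themselves. A groupoid in the opposite of the category of unital $C^*$-algebras, or \emph{cogroupoid}, consists of $C^*$-algebras $B$ and $D$ with source and target maps $B\to D$ and a coproduct $D\to D*_BD$. For $B=\C$ these are the $C^*$-algebraic dual groups of Voiculescu \cite{Voiculescu}; the analogous cogroups in rings are studied in \cite{BH}. The definition involves no linear structure on the arrows, no positivity and no Haar system. Nevertheless we prove (Theorem \ref{thm:cogroupoid}) that the arrows of every cogroupoid are unitary intertwiners of a proper correspondence. So forming the quotient of a compact noncommutative space by a groupoid leads to nothing more general than a $C^*$-algebra.

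The paper is organised as follows. Section \ref{sec:prelim} fixes notation and collects three lemmas. The representation theorem is proved in Section \ref{sec:corep}, the classification of coalgebras in Section \ref{sec:coalgebra}, and that of cogroupoids in Section \ref{sec:cogroupoid}. In Section \ref{sec:examples} we deduce that equivalence relations are effective, and obtain a Galois correspondence for arbitrary inclusions of $C^*$-algebras.

We end with some comments on the proofs. Over $B=\C$ the representation theorem can be compared with Le Merdy's characterisation of dual operator algebras \cite{LeMerdy}. Over a general base, duality arguments naturally produce modules over the bidual of $B$, and the difficulty is to stay over $B$. We do so by an explicit construction: we factor a long iterated coproduct, arrange the factors as a weighted shift, and average over a F\o lner interval. The step is then repeated indefinitely, as in the construction of maximal dilations by Dritschel and McCullough \cite{DM}. The algebra $A$ is recovered by a Krein--\v Smulian argument in the spirit of Takesaki--Bichteler duality \cite{Takesaki,Bichteler}. The same argument finds a coalgebra inside each cogroupoid. It consists of the functions that are constant on certain double cosets, an idea suggested by Olshanskii's description of contractions as double cosets of unitary groups \cite{Olshanskii}.

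\section{Preliminaries}\label{sec:prelim}

\subsection{Operator bimodules}

Our references are \cite{BLM} for operator modules and \cite{Lance} for Hilbert $C^*$-modules. Throughout, $B$ is a $C^*$-algebra and $B^+$ is its unitisation ($B^+=B$ if $B$ is unital). Operator bimodules and $*$-representations are nondegenerate, and the letters $H,H',L$ denote representations of $B$. Inner products are linear in the second variable, and $[\,\cdot\,]$ applied to a set denotes its closed linear span.

For matrices $x,y$ over operator bimodules, $x\odot y$ is the matrix with entries $\sum_k x_{ik}\otimes y_{kj}$. The products $x_1\odot\dots\odot x_k$ of finite contractive matrices form a dense subset of the unit ball of $M_n(X_1\ha_B\cdots\ha_BX_k)$; see \cite[1.5.4, 3.4.2]{BLM}. Every operator $B$-bimodule admits a completely isometric bimodule map into some $\Bd(H)$ \cite[3.3.1]{BLM}. Given completely bounded bimodule maps $f_i:X_i\to\Bd(H_i,H_{i-1})$, we write $f_1\cdot f_2\cdots f_k$ for the map $x_1\otimes\dots\otimes x_k\mapsto f_1(x_1)\cdots f_k(x_k)$. The following form of the Christensen--Sinclair--Paulsen--Smith theorem is standard.

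\begin{lemma}\label{lem:functionals}
Every contractive functional on $M_n(X_1\ha_B\cdots\ha_BX_k)$ has the form $w\mapsto\ip{\eta}{(f_1\cdots f_k)(w)\xi}$, with completely contractive bimodule maps $f_i:X_i\to\Bd(H)$ and vectors $\xi,\eta$ in the unit ball of $H^n$.
\end{lemma}

\begin{proof}
For $k=1$, embed $X_1$ in some $\Bd(H_0)$, extend the functional to $M_n(\Bd(H_0))$, and write it as a coefficient of a representation of that algebra. Then restrict to the essential subspace for $B$.

By induction it remains to factor a completely contractive bimodule map $\phi:X\ha_BY\to\Bd(H)$. By \cite[1.5.7--1.5.8]{BLM} we have $\phi(xb\otimes y)=g(x)\pi(b)f(y)$, with complete contractions $f,g$ and a unital $*$-representation $\pi$ of $B^+$. The spaces $L_1=[\pi(B^+)f(Y)H]$ and $L_0=\{\zeta\in L_1: g(X)\pi(B^+)\zeta=0\}$ reduce $\pi$. Let $P$ be the projection onto $L=L_1\ominus L_0$. Then $\phi(x\otimes y)=g(x)Pf(y)$. Testing on the vectors $\pi(b)f(y)\xi$ and against the operators $g(x)\pi(b)$ shows that $g(\cdot)P$ and $Pf(\cdot)$ are bimodule maps. We regard both as maps into $\Bd(H\oplus L)$.
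\end{proof}

Given representations $H_i$ and an ultrafilter on the index set, let $\widehat H$ be the essential subspace for $B$ in the Hilbert-space ultraproduct. A bounded family of completely bounded bimodule maps $f_i:X\to \Bd(H_i)$ has an ultraproduct $\widehat f$. Since $X$ is nondegenerate, the operators $\widehat f(x)$ and their adjoints have range in $\widehat H$. Checking on elementary tensors, we therefore have
\begin{equation}\label{eq:ultra}
\widehat{f\cdot g}=\widehat f\cdot\widehat g:X\ha_BY\to\Bd(\widehat H).
\end{equation}

\subsection{Hilbert $C^*$-modules}

For a Hilbert $B$-module $Z$ we denote by $Z^\star$ the adjoint left module, and by $T_z:H\to Z\otimes_BH$ the operator $\xi\mapsto z\otimes\xi$. We shall use Rieffel's theorem \cite{Rieffel} that the commutant of $\Cp_B(Z)$ on $Z\otimes_BH$ consists of the operators $1\otimes j$, where $j$ commutes with $B$.

\begin{lemma}\label{lem:forms}
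Let a $C^*$-algebra $A$ (possibly $\C$) act nondegenerately on $Z$ by adjointable operators. The formula $f_m(x^\star\otimes y)=T_x^*mT_y$ gives an isometric bijection from the bounded $A$-linear operators $m:Z\otimes_BH\to Z\otimes_BH'$ onto the completely bounded bimodule maps $Z^\star\ha_AZ\to\Bd(H,H')$.
\end{lemma}

\begin{proof}
(Cf.\ \cite[3.5.10]{BLM}.) Clearly $\|f_m\|_{\mathrm{cb}}\le\|m\|$. For the converse, consider a vector $\sum_j y_j\otimes\xi_j$, and let $G$ be the matrix with entries $\ip{y_i}{y_j}$. Replacing the row $y$ by $y(G+\theta)^{-1/2}$ and the column $\xi$ by $(G+\theta)^{1/2}\xi$, for small $\theta>0$, we may assume that $\|y\|\le1$ and that $\|\xi\|$ is close to the norm of the vector. Hence for a given $f$ the form $(x\otimes\eta,y\otimes\xi)\mapsto\ip{\eta}{f(x^\star\otimes y)\xi}$ is bounded by $\|f\|_{\mathrm{cb}}$. The associated operator is $A$-linear because $f$ is $A$-balanced.
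\end{proof}

\subsection{Equivalence relations on positive functionals}

\begin{lemma}\label{lem:relation}
Let $\sim$ be an equivalence relation on the positive functionals of a $C^*$-algebra $E$. Suppose that its graph is a convex cone which is closed under weak$^*$ limits of bounded nets. Put
\[
S=\{x\in E:\phi(x)=\psi(x)\text{ whenever }\phi\sim\psi\}.
\]
Then $\phi\sim\psi$ if and only if $\phi$ and $\psi$ agree on $S$.
\end{lemma}

\begin{proof}
If $\phi+\chi\sim\psi+\chi$ then $n\phi+\chi\sim n\psi+\chi$ for all $n$, by induction. Dividing by $n$ and passing to the limit gives $\phi\sim\psi$. Now $N=\{\phi-\psi:\phi\sim\psi\}$ is a real vector space. If $\phi-\psi=\phi'-\psi'$ with $\phi'\sim\psi'$, then $\phi+\psi'=\psi+\phi'\sim\psi+\psi'$. Hence $\phi\sim\psi$ if and only if $\phi-\psi\in N$. By the Jordan decomposition, the unit ball of $N$ is the image of the weak$^*$-compact set $\{(\phi,\psi):\phi\sim\psi,\ \|\phi\|+\|\psi\|\le1\}$. So $N$ is weak$^*$-closed by the Krein--\v Smulian theorem, and the Hahn--Banach theorem completes the proof.
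\end{proof}

\section{Corepresentations of operator coalgebras}\label{sec:corep}

\subsection{Convolution}

Following \cite[Definition 3.7]{Crisp}, an \emph{operator $B$-coalgebra} is an operator $B$-bimodule $C$ with completely contractive bimodule maps $\delta:C\to C\ha_BC$ and $\epsilon:C\to B$ satisfying
\[
(\delta\otimes\id)\delta=(\id\otimes\delta)\delta,\qquad(\epsilon\otimes\id)\delta=(\id\otimes\epsilon)\delta=\id.
\]
Let $\M(H,H')$ be the Banach space of completely bounded bimodule maps $C\to\Bd(H,H')$. These spaces form a category under the \emph{convolution} $g*f=(g\cdot f)\circ\delta$, with identities given by $\epsilon$. In particular $\M(H)=\M(H,H)$ is a Banach algebra.

\begin{definition}
A \emph{corepresentation} of $C$ is a Hilbert $B$-module $Z$ with a completely contractive bimodule map $Z^\star\ha_\C Z\to C$, written $x^\star\otimes y\mapsto u(x,y)$, such that the operators
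\[
\rho(f):Z\otimes_BH\to Z\otimes_BH',\qquad T_x^*\rho(f)T_y=f(u(x,y)),
\]
defined for $f\in\M(H,H')$, satisfy $\rho(g*f)=\rho(g)\rho(f)$ and $\rho(\epsilon)=1$. It is \emph{faithful} if $\rho$ is injective on every $\M(H,H')$.
\end{definition}

By Lemma \ref{lem:forms}, $\rho(f)$ exists and $\|\rho(f)\|\le\|f\|_{\mathrm{cb}}$. For $B$-linear operators $j,j'$ we have $\rho(j'fj)=(1\otimes j')\rho(f)(1\otimes j)$. Faithfulness means that $[u(Z,Z)]=C$, as one sees by representing the quotient bimodule.

\begin{example}\label{ex:comodule}
A \emph{Hilbert comodule} is a Hilbert $B$-module $Z$ with a completely contractive, coassociative and counital module map $\delta_Z:Z\to Z\ha_BC$. Morphisms are the adjointable comodule maps. A Hilbert comodule is a corepresentation, with $u(x,y)=\ip{x}{\delta_Zy}$ and $\rho(f)(y\otimes\xi)=(\id\otimes f)(\delta_Zy)\xi$. The maps $\ip{x}{\cdot}$ separate the points of $Z\ha_BC$ (see the proof of \cite[Lemma 5.3]{Crisp}). So an adjointable map $a$ is a morphism if and only if $a\otimes1$ intertwines the operators $\rho(f)$.
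\end{example}

\subsection{The representation theorem}

\begin{theorem}\label{thm:representation}
Every operator coalgebra over a $C^*$-algebra has a corepresentation with $\|\rho(f)\|=\|f\|_{\mathrm{cb}}$ for all $f$.
\end{theorem}

We shall build the module as an inductive limit, using the following lemma at each stage. Given $v\in M_N(C)$, call a matrix $w$ over $B^+$ with $N$ rows \emph{$\theta$-fixed for $v$} if $\|w\|\le1$ and $\|w^*(1-\epsilon(v))w\|\le\theta$.

\begin{lemma}\label{lem:step}
Let $v\in M_N(C)$ be a contraction and let $\theta>0$. There are contractions $v'\in M_{N'}(C)$, $\alpha,\beta\in M_{N',N}(B^+)$ and $p\in M_{N'}(B^+)$ such that:
\begin{enumerate}[\rm(a)]
\item each of the following has norm at most $\theta$:
\[
\epsilon(v)-\alpha^*\beta,\qquad v-\alpha^*v'\beta,\qquad\delta(v)-\alpha^*v'p\odot pv'\beta,\qquad p\beta-\beta;
\]
\item $\alpha$, $\beta$, $p$ and $p^*$ are $\theta$-fixed for $v'$.
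\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $l\ge2$ and put $k=l^2$. The image of $v$ under the iterated coproduct into the $k$th tensor power of $C$ is a contraction. It is therefore within $1/l$ of a product $x_1\odot\dots\odot x_k$ of contractions $x_j\in M_{N_{j-1},N_j}(C)$, where $N_0=N_k=N$. Put $e_j=\epsilon(x_j)$. Applying $\epsilon$ to all the factors, to all but one, or to all but two, we find that
\begin{equation}\label{eq:words}
\begin{gathered}
e_1\cdots e_k,\qquad e_1\cdots e_{j-1}x_je_{j+1}\cdots e_k,\\
e_1\cdots e_{j-1}x_je_{j+1}\cdots e_{i-1}\odot x_ie_{i+1}\cdots e_k\quad(j<i)
\end{gathered}
\end{equation}
are within $1/l$ of $\epsilon(v)$, $v$ and $\delta(v)$ respectively.

We use block matrices indexed by $0,\dots,k$, with $N'=N_0+\dots+N_k$. Let $v'$ have $x_j$ in position $(j-1,j)$ and zeros elsewhere, and let $e=\epsilon(v')$. Define the block row $\alpha^*$, the block column $\beta$, and $p$ by
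\[
(\alpha^*)_j=\frac{e_1\cdots e_j}{\sqrt{k+1}},\qquad \beta_j=\frac{e_{j+1}\cdots e_k}{\sqrt{k+1}},\qquad p=\frac1l\sum_{r=0}^{l-1}e^r.
\]
These are contractions, and $\alpha^*\beta=e_1\cdots e_k$. The matrix $(k+1)\alpha^*v'\beta$ is a sum of $k$ terms of the second kind in \eqref{eq:words}. For $0\le r,r'<l$, the matrix $(k+1)\alpha^*v'e^r\odot e^{r'}v'\beta$ is a sum of $k-r-r'-1$ terms of the third kind. So the first three norms in (a) are at most $3/l$.

The column $e^r\beta$ is $\beta$ with its last $r$ blocks replaced by zero, and $\alpha^*e$ is $\alpha^*$ with its first block replaced by zero. Thus $\|p\beta-\beta\|\le l^{-1/2}$, while $(1-e)\beta$ and $\alpha^*(1-e)$ have norm at most $1/l$. Finally $(1-e)p=p(1-e)=(1-e^l)/l$. It now suffices to take $l$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:representation}]
Fix a contraction $c\in M_n(C)$ and a decreasing sequence $\theta_m\in(0,1)$ with $\sum\sqrt{\theta_m}<\infty$. Put $v_1=c$. Having defined $v_m\in M_{N_m}(C)$, apply Lemma \ref{lem:step} with $\theta=\theta_m$ to obtain $v_{m+1}$, $\alpha_m$, $\beta_m$ and $p_{m+1}$.

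For $m\ge2$, call a matrix \emph{$m$-admissible} if it is $\theta_{m-1}$-fixed for $v_m$. Note that $\beta_mw$ is $(m+1)$-admissible for every contraction $w$. If $w$ is $m$-admissible then $\|w^*(1-\alpha_m^*\beta_m)w\|\le2\theta_{m-1}$. Since $|\alpha_m-\beta_m|^2\le2\operatorname{Re}(1-\alpha_m^*\beta_m)$, it follows that
\begin{equation}\label{eq:alphabeta}
\|(\alpha_m-\beta_m)w\|\le2\sqrt{\theta_{m-1}},
\end{equation}
and hence that $\|w^*(1-\beta_m^*\beta_m)w\|\le4\sqrt{\theta_{m-1}}$. For two $m$-admissible matrices $w,w'$ we obtain
\begin{equation}\label{eq:cauchy}
\begin{aligned}
\|(\beta_mw)^*(\beta_mw')-w^*w'\|&\le4\sqrt{\theta_{m-1}},\\
\|(\beta_mw)^*v_{m+1}(\beta_mw')-w^*v_mw'\|&\le4\sqrt{\theta_{m-1}}.
\end{aligned}
\end{equation}
The first line uses the Cauchy--Schwarz inequality for $1-\beta_m^*\beta_m\ge0$. The second uses \eqref{eq:alphabeta} and Lemma \ref{lem:step}(a).

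Let $Z_0$ be the algebraic inductive limit of the modules $(B^+)^{N_m}$ along the maps $\beta_m$, and write $x_m$ for the representatives of $x\in Z_0$. After rescaling, any finitely many of these form the columns of an $m$-admissible matrix for all large $m$. By \eqref{eq:cauchy}, the limits
\[
\ip xy=\lim_m x_m^*y_m,\qquad u(x,y)=\lim_m x_m^*v_my_m
\]
exist in norm. Admissibility gives $\ip xy=\epsilon(u(x,y))\in B$, so the separated completion $Z$ of $Z_0$ is a Hilbert $B$-module. For matrices $x,y$ over $Z_0$ we have $\|x_m^*(1\otimes v_m)y_m\|\le\|x_m\|\|y_m\|$, and the right side tends to $\|x\|\|y\|$. Hence $u$ extends to a completely contractive bimodule map on $Z^\star\ha_\C Z$, and $\rho(\epsilon)=1$.

To show that $\rho$ is multiplicative, let $\iota_m:(B^+)^{N_m}\to Z$ be the canonical contraction. Applied to the columns of a contractive matrix $w$, it gives a contractive row $\iota_mw$ over $Z$. Put $r_m=4\sum_{j\ge m-1}\sqrt{\theta_j}$. Summing \eqref{eq:cauchy}, we find for $m$-admissible $w,w'$ that
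\begin{equation}\label{eq:tail}
\|\ip{\iota_mw}{\iota_mw'}-w^*w'\|\le r_m,\qquad\|u(\iota_mw,\iota_mw')-w^*v_mw'\|\le r_m.
\end{equation}
Consider the rows $a_m=\iota_mp_m$ and $b_m=\iota_mp_m^*$, and the contractions $k_m=\sum_j|a_{m,j}\rangle\langle b_{m,j}|$ on $Z$. For $y\in Z_0$, \eqref{eq:tail} shows that $k_my-\iota_m(p_m^2y_m)\to0$, while $p_my_m-y_m\to0$ by Lemma \ref{lem:step}(a). Thus $k_m\to1$ pointwise on $Z$. For $x,y\in Z_0$, Lemma \ref{lem:step}(a) together with \eqref{eq:alphabeta} and \eqref{eq:tail} gives
\[
\delta(u(x,y))=\lim_m x_m^*v_mp_m\odot p_mv_my_m=\lim_m u(x,a_m)\odot u(b_m,y).
\]
Applying $g\cdot f$, we conclude that
\[
T_x^*\rho(g*f)T_y=\lim_m T_x^*\rho(g)(k_m\otimes1)\rho(f)T_y=T_x^*\rho(g)\rho(f)T_y.
\]
So $(Z,u)$ is a corepresentation.

By \eqref{eq:tail} we have $\|c-u(\iota_2\alpha_1,\iota_2\beta_1)\|\le\theta_1+r_2$, and therefore
\[
\|f(c)\|\le\|\rho(f)\|+(\theta_1+r_2)\|f\|_{\mathrm{cb}}.
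\]
Take the direct sum of such modules $Z_\lambda$ over all $n$, all $c$, and a sequence of choices with $\theta_1+r_2\to0$. Put $u(x,y)=\sum_\lambda u_\lambda(x_\lambda,y_\lambda)$ for finitely supported $x,y$. Then $f(u(x,y))=T_x^*(\bigoplus\rho_\lambda(f))T_y$, and taking $f$ completely isometric shows that $u$ is completely contractive. This is the required corepresentation.
\end{proof}

\section{Effectivity of $C^*$-coalgebras}\label{sec:coalgebra}

\begin{definition}
An operator $B$-coalgebra is a \emph{$C^*$-coalgebra} if each Banach algebra $\M(H)$ is isometrically isomorphic to a $C^*$-algebra.
\end{definition}

A contractive homomorphism between $C^*$-algebras is a $*$-homomorphism \cite[A.5.8]{BLM}. So the involution on $\M(H)$ is unique, and each corepresentation gives $*$-representations of these algebras.

\begin{example}\label{ex:CF}
Let $(A,F)$ be a proper correspondence. Crisp's coalgebra $C_F=F^\star\ha_AF$ has counit $\epsilon(x^\star\otimes y)=\ip xy$ and coproduct $\delta(x^\star\otimes ay)=x^\star\otimes a\otimes y$, where $a\in A$ is viewed in $\Cp_B(F)\cong F\ha_BF^\star$. Lemma \ref{lem:forms} identifies $\M(H)$ isometrically with the commutant of $A$ on $F\otimes_BH$, and
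\[
(f_m*f_{m'})(x^\star\otimes ay)=T_x^*m(a\otimes1)m'T_y=f_{mm'}(x^\star\otimes ay).
\]
So $C_F$ is a $C^*$-coalgebra. For each Hilbert $A$-module $X$, the module $X\otimes_AF$ is a Hilbert comodule under $xa\otimes y\mapsto x\otimes a\otimes y$ \cite[Section 5]{Crisp}, and on it $\rho(f_m)=1\otimes m$.
\end{example}

We call $(A_1,F_1)$ \emph{Morita equivalent} to $(A,F)$ if it is isomorphic to $(\Cp_A(X),X\otimes_AF)$ for a full Hilbert $A$-module $X$.

\begin{theorem}\label{thm:coalgebra}
Let $B$ be a $C^*$-algebra.
\begin{enumerate}[\rm(a)]
\item An operator $B$-coalgebra is completely isometrically isomorphic to $C_F$, for some proper correspondence $(A,F)$, if and only if it is a $C^*$-coalgebra.
\item In that case $X\mapsto X\otimes_AF$ is a unitary equivalence from Hilbert $A$-modules to Hilbert comodules, and every corepresentation comes from a Hilbert comodule.
\item Two proper correspondences have completely isometrically isomorphic coalgebras if and only if they are Morita equivalent.
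\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (a) is not automatic. Let $T$ be the algebra of upper-triangular $2\times2$ matrices. By the self-duality of the Haagerup tensor product, the dual of $T$ is an operator $\C$-coalgebra, and it has $\M(\C)=T$.
\end{remark}

Theorem \ref{thm:representation} supplies the module $F$. The next proposition supplies the algebra $A$. For a corepresentation $Z$ we write $N_H=\rho(\M(H))$ and
\[
A_Z=\{a\in\Cp_B(Z): a\otimes1\in N_H'\text{ for every }H\}.
\]

\begin{proposition}\label{prop:commutant}
Let $Z$ be a corepresentation of a $C^*$-coalgebra. Then $A_Z$ is a $C^*$-algebra acting nondegenerately on $Z$, and $(A_Z\otimes1)'=N_H$ for every $H$. It is the only $C^*$-subalgebra of $\Cp_B(Z)$ with these properties.
\end{proposition}

\begin{proof}
The unit ball of $\M(H)$ is compact for pointwise weak-operator convergence, and $\rho$ maps it continuously onto the unit ball of $N_H$ with its weak operator topology. So $N_H$ is a von Neumann algebra. It contains $1\otimes j=\rho(j\epsilon)$ whenever $j$ commutes with $B$.

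Let $K=\Cp_B(Z)$, let $\sigma_H$ be the normal representation of the bidual $K^{**}$ on $Z\otimes_BH$, and put
\[
\mathcal A=\{a\in K^{**}:\sigma_H(a)\in N_H'\text{ for every }H\},
\]
so that $A_Z=K\cap\mathcal A$. Every representation of $K$ is induced from one of $B$. We can therefore choose a representation $U$ of $B$, containing the universal one, such that every positive functional on $K$ is a vector functional on $Z\otimes_BU$. Then $\sigma_U$ is faithful, and its image contains $N_U'$ by Rieffel's theorem.

For any $H$ there are $B$-linear operators $j_i:H\to U$ with $\sum j_i^*j_i=1$. An operator $m$ on $Z\otimes_BH$ lies in $N_H$ if and only if all the operators $(1\otimes j_i)m(1\otimes j_k^*)$ lie in $N_U$. It follows that $\sigma_U(\mathcal A)=N_U'$, and that $\sigma_H(\mathcal A)'=N_H$ for every $H$. We must show that $A_Z$ is weak$^*$-dense in $\mathcal A$.

For positive functionals on $K$, write $\phi\sim\psi$ if their normal extensions agree on $\mathcal A$. We claim that Lemma \ref{lem:relation} applies. Only closedness needs proof, so let $\phi_i\sim\psi_i$ be bounded nets, indexed by $I$, with weak$^*$ limits $\phi$ and $\psi$. Represent them by vectors $\xi_i,\eta_i\in Z\otimes_BU$. These vectors define the same functional on $N_U'$, so they are related by a partial isometry in $N_U$. Thus there are contractions $f_i\in\M(U)$ with $\rho(f_i)\xi_i=\eta_i$ and $\rho(f_i)^*\eta_i=\xi_i$.

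Take ultraproducts along an ultrafilter containing the tails of $I$. The formula $V(z\otimes(\zeta_i))=(z\otimes\zeta_i)$ defines a $K$-linear isometry from $Z\otimes_B\widehat U$ into the ultrapower of $Z\otimes_BU$. Its range is the essential subspace for $K$, because $|x\rangle\langle y|$ sends $(\zeta_i)$ to $V(x\otimes(T_y^*\zeta_i))$. For each bounded family $(g_i)$ in $\M(U)$ we have
\[
V^*(\rho(g_i))V=\rho(\widehat g).
\]
By \eqref{eq:ultra} the right side is a contractive homomorphism, and hence a $*$-homomorphism, on $\ell^\infty(I,\M(U))$. A subspace on which the compression of a $*$-representation is multiplicative is reducing. So the vectors $\xi=V^*(\xi_i)$ and $\eta=V^*(\eta_i)$, which represent $\phi$ and $\psi$, satisfy $\rho(\widehat f)\xi=\eta$ and $\rho(\widehat f)^*\eta=\xi$. As $\mathcal A$ commutes with $\rho(\widehat f)$, we get $\phi\sim\psi$. This proves the claim.

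The space $S$ of Lemma \ref{lem:relation} is here $K\cap\mathcal A=A_Z$. Thus every hermitian functional vanishing on $A_Z$ vanishes on $\mathcal A$, which is the required density. Since $1\in\mathcal A$, the Hahn--Banach theorem gives $[A_ZK]=K$, so $A_Z$ acts nondegenerately. Finally, any other subalgebra with the stated properties has weak$^*$ closure $\mathcal A$, by the bicommutant theorem in $\sigma_U$. It therefore equals $K\cap\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coalgebra}]
(a) One implication is Example \ref{ex:CF}. For the other, let $C$ be a $C^*$-coalgebra. Let $(F,u)$ be any faithful corepresentation; one exists by Theorem \ref{thm:representation}. Put $A=A_F$. Then $(A,F)$ is a proper correspondence by Proposition \ref{prop:commutant}. For $a\in A$ and every $f$ we have $f(u(a^*x,y))=f(u(x,ay))$, so $u$ induces a completely contractive bimodule map $\bar u:C_F\to C$ with dense range.

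Under Lemma \ref{lem:forms}, the map $f\mapsto f\circ\bar u$ is $\rho:\M(H)\to(A\otimes1)'$. This is a $*$-isomorphism by Proposition \ref{prop:commutant}, and in particular an isometry. A completely isometric bimodule map $C_F\to\Bd(H)$ therefore has the form $f\circ\bar u$ with $\|f\|_{\mathrm{cb}}\le1$. So $\bar u$ is a surjective complete isometry. It preserves the counit, and Example \ref{ex:CF} gives
\[
(g\cdot f)\circ\delta\circ\bar u=(g\bar u)*(f\bar u)=(g\cdot f)\circ(\bar u\otimes\bar u)\circ\delta .
\]
By Lemma \ref{lem:functionals}, $\bar u$ preserves the coproduct.

(b) Let $X$ be a Hilbert $A$-module. The algebra $\Cp_A(X)$ acts on $X\otimes_AF$ faithfully, nondegenerately and by compact operators \cite[Proposition 4.7]{Lance}. By Rieffel's theorem and Example \ref{ex:CF}, its commutant on $X\otimes_AF\otimes_BH$ is $N_H$. The uniqueness in Proposition \ref{prop:commutant} gives
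\begin{equation}\label{eq:AX}
A_{X\otimes_AF}=\Cp_A(X)\otimes1 .
\end{equation}
A comodule endomorphism of $X\otimes_AF$ is a multiplier of this algebra, so it comes from a unique adjointable operator on $X$. Taking $X=X_1\oplus X_2$ shows that the functor is fully faithful.

Now let $Y$ be any corepresentation. The coordinate projections of $F\oplus Y$ lie in the algebra $\mathcal A$ attached to $F\oplus Y$ in the proof of Proposition \ref{prop:commutant}. Hence
\[
A_{F\oplus Y}=\begin{pmatrix}A&X^*\\X&A_Y\end{pmatrix}
\]
for a Hilbert $A$-module $X$ of compact operators $F\to Y$. Since $F$ is faithful, no nonzero element of $N_U$ vanishes on $F\otimes_BU$. The projection onto $F$ therefore has central support $1$ in $\mathcal A\cong N_U'$. As $A_{F\oplus Y}$ is weak$^*$-dense in $\mathcal A$, the ideal $[XX^*]$ of $A_Y$ has the same weak$^*$ closure as $A_Y$, and so equals $A_Y$. Thus $Y=A_YY=[XF]$. The map $x\otimes z\mapsto xz$ is then a unitary $X\otimes_AF\to Y$ intertwining the operators $\rho(f)$.

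(c) The corepresentation $X\otimes_AF$ is faithful exactly when $X$ is full. Indeed, $1\otimes m=0$ if and only if $m$ vanishes on the essential subspace of the ideal $[\ip XX]$, and on $F\otimes_BU$ this subspace is proper whenever the ideal is. If $X$ is full, the proof of (a) and \eqref{eq:AX} give $C_{X\otimes_AF}\cong C_F$. Conversely, if $C_{F_1}\cong C_F$ then $F_1$ is a faithful corepresentation of $C_F$. So $F_1\cong X\otimes_AF$ with $X$ full, and $A_1=A_{F_1}=\Cp_A(X)$.
\end{proof}

\section{Effectivity of cogroupoids}\label{sec:cogroupoid}

In this section the $C^*$-algebras $B$, $D$ and $E$ are unital, and $\Hom$ denotes the set of unital $*$-homomorphisms.

\begin{definition}
A \emph{cogroupoid} over $B$ consists of a $C^*$-algebra $D$, maps $s,t\in\Hom(B,D)$, and a groupoid structure on $\Hom(D,E)$, natural in $E$. The set of objects is $\Hom(B,E)$, and $g$ is an arrow from $gs$ to $gt$.
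\end{definition}

By Yoneda's lemma this is the same as a groupoid object in the opposite of the category of unital $C^*$-algebras. In particular there is a map $\epsilon\in\Hom(D,B)$, with $\epsilon s=\epsilon t=\id$, such that $\pi\epsilon$ is the identity arrow at $\pi$. We write $g'\bullet g$ for the composite of two arrows.

A \emph{pointed correspondence} is a proper correspondence $(A,F)$ with a vector $e\in F$ such that $\ip ee=1$ and $|e\rangle\langle e|\in A$. It defines a groupoid $\G_F(E)$ with object set $\Hom(B,E)$, whose arrows from $\pi$ to $\pi'$ are the $A$-linear unitaries
\[
w:F\otimes_\pi E\to F\otimes_{\pi'}E\qquad\text{with}\qquad w(e\otimes1)=e\otimes1 .
\]
For example, if $1\in A\subseteq B=F$ and $e=1$, then $\G_F$ is represented by $B*_AB$. If $B=\C$ and $A=\C\oplus\C$ acts on $F=\C e\oplus\C^n$, then $\G_F(E)$ is the unitary group of $M_n(E)$, which is represented by Brown's algebra \cite{Brown}.

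\begin{theorem}\label{thm:cogroupoid}
For every pointed correspondence, the functor $\G_F$ is represented by a cogroupoid. Conversely, for every cogroupoid $D$ over $B$ there is a pointed correspondence $(A,F,e)$ and a natural isomorphism of groupoids
\[
\Hom(D,E)\cong\G_F(E)
\]
that is the identity on objects.
\end{theorem}

The first assertion is elementary. For the second we shall find a $C^*$-coalgebra inside $D$ and apply Theorem \ref{thm:coalgebra}. Fix a cogroupoid $D$, and view it as a $B$-bimodule by $b\cdot d\cdot b'=t(b)\,d\,s(b')$.

\subsection{Transformations}

Let $(H,\pi)$ and $(H',\pi')$ be representations of $B$. A \emph{transformation} $\gamma:H\to H'$ is a pair $(v,g)$, where $v:H\to H'$ is a unitary and $g\in\Hom(D,\Bd(H))$ is an arrow from $\pi$ to $v^*\pi'v$. We identify $\gamma$ with the completely contractive bimodule map $\gamma(d)=vg(d)$, which determines $v$ and $g$. By naturality, transformations form a groupoid under
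\[
(v',g')\circ(v,g)=(v'v,\,(v^*g'v)\bullet g).
\]
Composition commutes with direct sums and ultraproducts, by naturality with respect to the relevant homomorphisms out of $\prod_i\Bd(H_i)$. We identify a $B$-linear unitary $r$ with the transformation $(r,\pi\epsilon)$. Then $(r'\circ\gamma\circ r)(d)=r'\gamma(d)r$.

We say that $\gamma$ \emph{carries $\xi\in H$ to $\xi'\in H'$} if $\gamma(d)\xi=\epsilon(d)\xi'$ for all $d\in D$. This condition is $B$-linear in $(\xi,\xi')$. It implies that $vb\xi=b\xi'$ and $g(d)b\xi=\epsilon(d)b\xi$. So it says exactly that $\gamma$ is the direct sum of a $B$-linear unitary $[B\xi]\to[B\xi']$ sending $\xi$ to $\xi'$ and a transformation between the complements. In particular it is compatible with composition and inversion.

An \emph{$n$-triple} $(\gamma,\xi,\eta)$ consists of a transformation $\gamma:H\to H'$ and tuples $\xi\in H^n$, $\eta\in H'^n$. Two $n$-triples are \emph{related} if
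\[
\gamma_2\circ\kappa=\kappa'\circ\gamma_1
\]
for transformations $\kappa$ and $\kappa'$ that carry $\xi_1$ to $\xi_2$ and $\eta_1$ to $\eta_2$ respectively, entry by entry. Define
\[
C=\{c\in D:\ip{\eta_1}{\gamma_1(c)\xi_1}=\ip{\eta_2}{\gamma_2(c)\xi_2}\text{ for all related $1$-triples}\}.
\]
This is a closed sub-bimodule of $D$ containing $1$. The first task is to show that it is large.

\begin{lemma}\label{lem:separate}
Let $\gamma_1,\gamma_2:H\to H'$ be transformations.
\begin{enumerate}[\rm(a)]
\item If $\gamma_1(c)\xi=\gamma_2(c)\xi$ for all $c\in C$, then $\gamma_2^{-1}\circ\gamma_1$ carries $\xi$ to $\xi$.
\item If $\gamma_1(c)^*\eta=\gamma_2(c)^*\eta$ for all $c\in C$, then $\gamma_2\circ\gamma_1^{-1}$ carries $\eta$ to $\eta$.
\end{enumerate}
In particular, a transformation is determined by its restriction to $C$.
\end{lemma}

\begin{proof}
An $n$-triple $((v,g),\xi,\eta)$ defines a positive functional on $M_{2n}(D)$, namely the vector functional of $(v^*\eta,\xi)\in H^{2n}$ in the amplification of $g$. Every positive functional arises in this way. Call two triples \emph{stably related} if they become related after adding a direct summand $(\gamma,0,0)$ to each. This is an equivalence relation. By uniqueness of the GNS representation, triples with the same functional are stably related. We thus obtain an equivalence relation on the positive functionals of $M_{2n}(D)$. Direct sums, scalar multiples and ultraproducts show that Lemma \ref{lem:relation} applies to it. Let $S\subseteq M_{2n}(D)$ be the resulting subspace.

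Related triples remain related when scalar matrices are applied to $\xi$ and to $\eta$. By polarisation, $S$ is a bimodule over $M_n(\C)\oplus M_n(\C)$, so we may examine its elements one entry at a time. Entries in the upper right block lie in $C$, and those in the lower left block are adjoints of elements of $C$. Since $(\gamma,\xi,0)$ is related to $(\id_H,\xi,0)$, an entry $d$ of the lower right block has $g(d)=g(s\epsilon(d))$ for every $g$, and so lies in $s(B)$. Since $(\gamma,0,\eta)$ is related to $(\id_{H'},0,\eta)$, the entries of the upper left block lie in $t(B)$.

Assume the hypothesis of (a). For each $\eta\in H'^n$, the functionals of the two triples $(\gamma_i,(\xi,0,\dots,0),\eta)$ agree on $S$, so the triples are stably related. Take an ultraproduct over the finite subsets of $H'$, along an ultrafilter containing the tails. The constant families form reducing subspaces, and we obtain
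\[
(\gamma_2\oplus\lambda_2)\circ\kappa=\kappa'\circ(\gamma_1\oplus\lambda_1),
\]
where $\kappa$ carries $\xi$ to itself and $\kappa'$ carries every vector of $H'$ to itself. Thus $\kappa'=\id_{H'}\oplus\kappa_0'$. Hence $\gamma_2^{-1}\circ\gamma_1$ is a direct summand of $\kappa$, which proves (a). Part (b) is proved in the same way, using finite subsets of $H$.
\end{proof}

\subsection{Linearisation}

\begin{lemma}\label{lem:orthogonal}
Let $\gamma,\gamma'$ be composable transformations. If $\ip{\eta}{\gamma'(c')\gamma(c)\xi}=0$ for all $c,c'\in C$, then $\ip{\eta}{(\gamma'\circ\gamma)(c)\xi}=0$ for all $c\in C$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $[\gamma(C)\xi]$ and put $r=2P-1$. This is a $B$-linear unitary, with $r\gamma(c)\xi=\gamma(c)\xi$ and $-r\gamma'(c)^*\eta=\gamma'(c)^*\eta$ for all $c\in C$. By Lemma \ref{lem:separate}, $\gamma^{-1}\circ r\circ\gamma$ carries $\xi$ to itself, and $\gamma'\circ(-r)\circ\gamma'^{-1}$ carries $\eta$ to itself. The triple $(\gamma'\circ\gamma,\xi,\eta)$ is therefore related to both of the triples $(\gamma'\circ(\pm r)\circ\gamma,\xi,\eta)$. Their coefficients at $c$ are negatives of one another, so all three coefficients vanish.
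\end{proof}

\begin{lemma}\label{lem:dilate}
\begin{enumerate}[\rm(a)]
\item Every completely contractive bimodule map $f:C\to\Bd(H,H')$ has the form $j'^*\gamma(\cdot)j$, for a transformation $\gamma$ and $B$-linear isometries $j,j'$.
\item Every contractive functional on $M_n(C\ha_B\cdots\ha_BC)$, with $k$ factors, has the form $w\mapsto\ip{\eta}{(\gamma_1\cdots\gamma_k)(w)\xi}$, for composable transformations $\gamma_i$ and tuples $\xi,\eta$ of norm at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Wittstock's theorem. The map $f$ and the two representations of $B$ define a unital completely positive map into $\Bd(H'\oplus H)$ on the operator system in $M_2(D)$ with diagonal $t(B)\oplus s(B)$ and upper right corner $C$ \cite[Section 3.6]{BLM}. Extend it to $M_2(D)$ and take a Stinespring dilation. The dilation is the amplification of a representation $g$ of $D$. The map is multiplicative on the diagonal, so the Stinespring isometry has the form $j'\oplus j$ with $j,j'$ both $B$-linear. Take $\gamma=(1,g)$.

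(b) Apply Lemma \ref{lem:functionals}, and dilate each $f_i$ to a transformation $H\oplus R_i\to H\oplus R_i'$. Let $\gamma_i$ be its direct sum with the identity transformation of $\bigoplus_{l<i}R_l\oplus\bigoplus_{l>i}R_l'$. The $\gamma_i$ are composable. A component that enters some $R_l'$ stays there, so the compression of $\gamma_1\cdots\gamma_k$ to $H$ is $f_1\cdots f_k$.
\end{proof}

\begin{proposition}\label{prop:linear}
The bimodule $C$ is a $C^*$-coalgebra, with counit $\epsilon|_C$, in such a way that $(\gamma'\circ\gamma)|_C=\gamma'|_C*\gamma|_C$ for all composable transformations.
\end{proposition}

\begin{proof}
Fix $c\in C$. Given a bounded functional $\omega$ on $C\ha_BC$, write $\omega=\ip{\eta}{(\gamma'\cdot\gamma)(\cdot)\xi}$ by Lemma \ref{lem:dilate}(b), and put
\[
\Lambda_c(\omega)=\ip{\eta}{(\gamma'\circ\gamma)(c)\xi}.
\]
Both expressions are additive under direct sums and linear in $\xi$. So Lemma \ref{lem:orthogonal} shows that $\Lambda_c$ is well defined and linear. If a bounded net $\omega_i$ converges weak$^*$ to $\omega$, then any ultraproduct of bounded data for the $\omega_i$, along an ultrafilter containing the tails, gives data for $\omega$. Hence $\Lambda_c(\omega_i)\to\Lambda_c(\omega)$. By the Krein--\v Smulian theorem, $\Lambda_c$ is evaluation at a unique element $\delta(c)\in C\ha_BC$. That is,
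\[
(\gamma'\circ\gamma)(c)=(\gamma'\cdot\gamma)(\delta(c))
\]
for all composable $\gamma,\gamma'$. By Lemma \ref{lem:dilate}(b) with $k=2$, the map $\delta$ is a completely contractive bimodule map. The cases $k=3$ and $k=1$ turn the associativity and unit laws for transformations into the coassociativity and counit laws.

Choose a corepresentation as in Theorem \ref{thm:representation}. For a transformation $\gamma$, the contractions $\rho(\gamma)$ and $\rho(\gamma^{-1})$ are mutually inverse, so they are unitary. Writing a contraction $f\in\M(H)$ as $j'^*\gamma j$, we find that $\rho(f)^*=\rho(j^*\gamma^{-1}j')$. Thus the isometric image $\rho(\M(H))$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cogroupoid}]
We begin with an observation about any pointed correspondence. Let $E\subseteq\Bd(H)$ be a unital inclusion and let $\pi,\pi'\in\Hom(B,E)$. We claim that an arrow $w:\pi\to\pi'$ of $\G_F(\Bd(H))$ belongs to $\G_F(E)$ if and only if its \emph{coefficients} $T_x^*wT_y$ lie in $E$. Here $F\otimes_\pi E$ is identified with $[T_yE:y\in F]$. If $a\in A$ is within $\theta$ of $\sum_i|x_i\rangle\langle x_i'|$, then
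\[
\Big\|wT_{ay}-\sum_iT_{x_i}\,(T_{x_i'}^*wT_y)\Big\|\le\theta\|y\|.
\]
The same holds for $w^*$, and since $AF=F$ the claim follows. The same estimate shows that the arrows of $\G_F(\Bd(H))$ are just the $A$-linear unitaries $F\otimes_\pi H\to F\otimes_{\pi'}H$ with $wT_e=T_e$. Note that $\pi(b)$ and $\pi'(b)$ are among the coefficients of $w$.

Each arrow is thus defined over the $C^*$-algebra generated by its coefficients, and up to isomorphism the arrows over such algebras form a set. Represent each of these algebras faithfully and form the direct sum of the arrows. Its coefficients generate a $C^*$-algebra, over which the direct sum is a universal arrow. So $\G_F$ is representable.

Conversely, let $D$ be a cogroupoid and let $C$ be the coalgebra of Proposition \ref{prop:linear}. Since $(\gamma'\circ\gamma)(1)=\gamma'(1)\gamma(1)$, we have $\delta(1)=1\otimes1$. So $B$ is a Hilbert comodule under $b\mapsto 1\otimes s(b)$. Let $F$ be the direct sum of $B$ and a faithful corepresentation, and put $A=A_F$ and $e=1\in B$. Then $(A,F,e)$ is a pointed correspondence, and $\rho(f)T_e=T_ef(1)$ for all $f$.

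Given $g\in\Hom(D,E)$, embed $E$ in some $\Bd(H)$ and let $w_g=\rho(\gamma|_C)$, where $\gamma=(1,g)$. This is an $A$-linear unitary with $w_gT_e=T_e$, and its coefficients are the elements $g(u(x,y))\in E$. Hence $g\mapsto w_g$ is a natural map $\Hom(D,E)\to\G_F(E)$. It preserves composition by Proposition \ref{prop:linear}, and it is injective by Lemma \ref{lem:separate}, since $[u(F,F)]=C$.

To prove surjectivity, suppose first that $E=\Bd(H)$, and let $w:\pi\to\pi'$ be an arrow. Proposition \ref{prop:commutant}, applied to $\pi\oplus\pi'$, gives a contraction $f$ with $w=\rho(f)$. Write $f=j'^*\gamma j$ as in Lemma \ref{lem:dilate}. The unitary $\rho(\gamma)$ has the unitary $w$ as a corner, so it is block diagonal. With $r=2jj^*-1$ and $r'=2j'j'^*-1$, this says that $\rho(r'\circ\gamma\circ r)=\rho(\gamma)$. Faithfulness and Lemma \ref{lem:separate} give $r'\gamma(d)r=\gamma(d)$ for every $d\in D$. So $j'^*\gamma j$ is itself a transformation $(v,g)$. Here $v=f(1)=T_e^*wT_e=1$, and therefore $w=w_g$.

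For a general $E\subseteq\Bd(H)$ and an arrow $w$ of $\G_F(E)$, we have found $g$ with $w=w_g$ and $g(C)\subseteq E$. It remains to see that $C$ generates $D$ as a $C^*$-algebra. If not, then in the universal representation $g_0$ of $D$ some unitary $z$ commutes with $g_0(C)$ but not with $g_0(D)$. The distinct arrows $g_0$ and $z^*g_0z$ then agree on $C$, which contains $s(B)$ and $t(B)$. This contradicts Lemma \ref{lem:separate}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Equivalence relations}

A cogroupoid is an \emph{equivalence relation} if each groupoid $\Hom(D,E)$ has at most one arrow with given source and target. This holds, for instance, if $D$ is generated by $s(B)$ and $t(B)$. The following is the noncommutative form of the fact that a closed equivalence relation on a compact Hausdorff space has a Hausdorff quotient.

\begin{corollary}
Every equivalence relation over a unital $C^*$-algebra $B$ is the amalgamated free product $B*_{A_0}B$ over a unital $C^*$-subalgebra $A_0\subseteq B$.
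\end{corollary}

\begin{proof}
Take $(A,F,e)$ as in Theorem \ref{thm:cogroupoid}, and let $A_0=\{\ip{e}{ae}:a\in A\}$. This is a copy of the corner $pAp$, where $p=|e\rangle\langle e|$. For a representation $H$, let $z$ be the projection onto $[A(e\otimes H)]$. Then $2z-1$ is an automorphism in $\G_F(\Bd(H))$, so $z=1$. Restriction to $e\otimes H$ is therefore an isomorphism from the commutant of $A$ onto the commutant of $A_0$.

Applying this to $\pi\oplus\pi'$, we see that two representations on the same Hilbert space are joined by an arrow exactly when they agree on $A_0$. So there is a homomorphism $B*_{A_0}B\to D$ inducing a bijection on representations. It is injective because every representation factors through it, and surjective by the last paragraph of the preceding proof.
\end{proof}

\subsection{A Galois correspondence}

The coalgebra $C_F$ has the involution $(x^\star\otimes y)^*=y^\star\otimes x$. A \emph{$*$-coideal} is a closed, $*$-invariant sub-bimodule $J\subseteq C_F$ with $\epsilon(J)=0$ and $(q\otimes q)\delta(J)=0$, where $q:C_F\to C_F/J$ is the quotient map. The next result is an analogue of Sweedler's form of the Jacobson--Bourbaki theorem for division rings \cite{Sweedler}; see \cite{CG} for a version with comatrix corings. Taking $F=B$, it describes all the intermediate algebras of any nondegenerate inclusion $A\subseteq B$.

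\begin{corollary}
For every proper correspondence $(A,F)$, the map
\[
A_1\longmapsto\ker\big(F^\star\ha_AF\to F^\star\ha_{A_1}F\big)
\]
is a bijection from the $C^*$-algebras $A_1$ with $A\subseteq A_1\subseteq\Cp_B(F)$ onto the $*$-coideals of $C_F$.
\end{corollary}

\begin{proof}
The displayed arrow is a $*$-preserving complete quotient map of coalgebras, so its kernel $J$ is a $*$-coideal. By Lemma \ref{lem:forms}, the commutant of $A_1$ on $F\otimes_BH$ consists of those $m\in(A\otimes1)'$ with $f_m(J)=0$. So $J$ determines $A_1$, by Proposition \ref{prop:commutant}.

Conversely, let $J$ be a $*$-coideal. The convolution algebras of $C_F/J$ are the closed subalgebras $\{m:f_m(J)=0\}$ of $(A\otimes1)'$. They are self-adjoint because $f_{m^*}(c)=f_m(c^*)^*$. Thus $C_F/J$ is a $C^*$-coalgebra, and $F$ is a faithful corepresentation of it. Let $A_1\supseteq A$ be the algebra given by Proposition \ref{prop:commutant} for this corepresentation. The proof of Theorem \ref{thm:coalgebra}(a) shows that the natural map $F^\star\ha_{A_1}F\to C_F/J$ is an isomorphism.
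\end{proof}

\begin{thebibliography}{CHJP22}

\bibitem[BH96]{BH} G.~M. Bergman and A.~O. Hausknecht, \emph{Cogroups and co-rings in categories of associative rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.

\bibitem[Bic69]{Bichteler} K.~Bichteler, A generalization to the non-separable case of Takesaki's duality theorem for $C^*$-algebras, \emph{Invent. Math.} 9 (1969), 89--98.

\bibitem[BLM04]{BLM} D.~P. Blecher and C.~Le~Merdy, \emph{Operator algebras and their modules}, Oxford Univ. Press, 2004.

\bibitem[Bro81]{Brown} L.~G. Brown, Ext of certain free product $C^*$-algebras, \emph{J. Operator Theory} 6 (1981), 135--141.

\bibitem[CHJP21]{CHJP} Q.~Chen, R.~Hern\'andez Palomares, C.~Jones and D.~Penneys, Q-system completion for $C^*$ 2-categories, arXiv:2105.12010.

\bibitem[Cri17]{Crisp} T.~Crisp, Descent of Hilbert $C^*$-modules, arXiv:1710.07130.

\bibitem[CG05]{CG} J.~Cuadra and J.~G\'omez-Torrecillas, Galois corings and a Jacobson--Bourbaki type correspondence, arXiv:math/0506291.

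\bibitem[DM05]{DM} M.~A. Dritschel and S.~A. McCullough, Boundary representations for families of representations of operator algebras and spaces, \emph{J. Operator Theory} 53 (2005), 159--167.

\bibitem[EG02]{EG1} L.~El~Kaoutit and J.~G\'omez-Torrecillas, Comatrix corings: Galois corings, descent theory, and a structure theorem for cosemisimple corings, arXiv:math/0207205.

\bibitem[EG04]{EG2} L.~El~Kaoutit and J.~G\'omez-Torrecillas, Infinite comatrix corings, arXiv:math/0403249.

\bibitem[Kol11]{Kollar} J.~Koll\'ar, Quotients by finite equivalence relations, with an appendix by C.~Raicu, in \emph{Current developments in algebraic geometry}, MSRI Publ. 59, 2011.

\bibitem[Lan95]{Lance} E.~C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge Univ. Press, 1995.

\bibitem[LM99]{LeMerdy} C.~Le~Merdy, An operator space characterization of dual operator algebras, \emph{Amer. J. Math.} 121 (1999), 55--63.

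\bibitem[Lon94]{Longo} R.~Longo, A duality for Hopf algebras and for subfactors. I, \emph{Comm. Math. Phys.} 159 (1994), 133--150.

\bibitem[Ols90]{Olshanskii} G.~I. Olshanskii, Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R.~Howe, in \emph{Representation of Lie groups and related topics}, Gordon and Breach, 1990.

\bibitem[Rie74]{Rieffel} M.~A. Rieffel, Induced representations of $C^*$-algebras, \emph{Adv. Math.} 13 (1974), 176--257.

\bibitem[Swe75]{Sweedler} M.~E. Sweedler, The predual theorem to the Jacobson--Bourbaki theorem, \emph{Trans. Amer. Math. Soc.} 213 (1975), 391--406.

\bibitem[Tak67]{Takesaki} M.~Takesaki, A duality in the representation theory of $C^*$-algebras, \emph{Ann. of Math.} 85 (1967), 370--382.

\bibitem[Voi87]{Voiculescu} D.~Voiculescu, Dual algebraic structures on operator algebras related to free products, \emph{J. Operator Theory} 17 (1987), 85--98.

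\end{thebibliography}

\end{document}
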